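\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\ord}{\operatorname{ord}}

\begin{document}
\title[Teissier type inequalities for complete intersections]{Teissier type inequalities for complete intersections and applications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Teissier proved that the Milnor numbers of the generic linear sections of an isolated hypersurface singularity form a log-convex sequence. This is false for complete intersections. We show that, in every dimension and codimension, the polar multiplicities of an isolated complete intersection singularity become log-convex after division by suitable binomial coefficients, and we bound their first ratio in terms of the multiplicity. Asymptotically, these are the only constraints. We deduce sharp lower bounds for the Milnor number in terms of the multiplicity, or of the Milnor number of any generic section, and we determine the cases of equality. We also obtain sharp bounds for the Euler obstruction and for the total curvature of the Milnor fibre.
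\end{abstract}

\maketitle

\section{Introduction}

Let $(X,0)\subset(\CC^{n+r},0)$ be an isolated complete intersection singularity (ICIS) of dimension $n\ge 1$ and multiplicity $m$, defined by $r\ge 1$ equations of order at least $2$. By a theorem of Hamm \cite{Ha}, its Milnor fibre is homotopy equivalent to a bouquet of $n$-spheres, whose number is the Milnor number $\mu(X)$. For $0\le i\le n$, let $X_i$ be a generic linear section of $X$ of dimension $i$ through the origin and let $\mu_i=\mu(X_i)$. Thus $\mu_0=m-1$ and $\mu_n=\mu(X)$. We put $\mu_{-1}=1$.

For hypersurfaces, this sequence was introduced by Teissier \cite{Te1}, who asked whether it is log-convex. He gave a positive answer in \cite{Te2}, as a consequence of his Minkowski inequalities for multiplicities of ideals, which were then extended to all local rings by Rees and Sharp \cite{RS}. So, when $r=1$, one has:
$$m-1\le \frac{\mu_1}{\mu_0}\le\cdots\le\frac{\mu_n}{\mu_{n-1}}.$$
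It follows that the numbers $\mu_i^{1/(i+1)}$ are non-decreasing. In particular $\mu(X)\ge (m-1)^{n+1}$, with equality only for ordinary multiple points.

A large part of this theory is available in higher codimension. The formula of L\^e \cite{Le} and Greuel \cite{Gr} computes the sums:
$$m_i=\mu_i+\mu_{i-1},\qquad 0\le i\le n.$$
For $i<n$, these are the polar multiplicities of L\^e and Teissier \cite{LT1}, and we will use the same name for $m_n$. Gaffney \cite{Ga2} interpreted them as Buchsbaum-Rim multiplicities and showed that they control Whitney equisingularity. The inequalities, however, do not carry over. For the intersection of two generic quadratic cones, the $\mu_i$'s are $1,3,5,7,\ldots$ and the $m_i$'s are $4,8,12,\ldots$, and neither sequence is log-convex. The closest results that we know for $r\ge 2$ are the lower bounds of Giusti and Henry \cite{GH}, which involve the orders of the equations. These orders do not control the multiplicity: two equations of order $2$ can define an ICIS with $m$ arbitrarily large.

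The purpose of this paper is to solve the problem of extending Teissier's inequalities to all complete intersections. Let us write:
$$b_i=\binom{i+r-1}{i}\qquad\hbox{and}\qquad e_i=\frac{m_i}{b_i}.$$
Our first result (Theorem \ref{Polar}) is that every ICIS satisfies:
$$m^{1/r}-1\le\frac{e_1}{e_0}\le\frac{e_2}{e_1}\le\cdots\le\frac{e_n}{e_{n-1}}.$$
All these inequalities are equalities for the cone over a smooth intersection of $r$ hypersurfaces of the same degree. Moreover, up to scaling and passing to the limit, every sequence which satisfies them comes from an ICIS (Theorem \ref{Realization}).

Then we go back to the Milnor numbers. When the degree of the hypersurfaces is $p$ and the cone has dimension $i$, its Milnor number is:
$$\Phi_i(p)=\frac{(i+r)!}{i!\,(r-1)!}\int_1^p x^{r-1}(x-1)^i\,dx.$$
For an arbitrary ICIS, we define real numbers $p_i$ by $\mu_i=\Phi_i(p_i)$. Our second result (Theorem \ref{Milnor}) is:
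$$m^{1/r}=p_0\le p_1\le\cdots\le p_n,$$
where $p_{i-1}=p_i$ if and only if the tangent cone of $X_i$ is a cone of the above type. For $r=1$, we have $p_i-1=\mu_i^{1/(i+1)}$ and this is Teissier's statement. In particular we get the sharp bound:
$$\mu(X)\ge \frac{(n+r)!}{n!\,(r-1)!}\int_1^{m^{1/r}} x^{r-1}(x-1)^n\,dx.$$
To our knowledge, these results are new for all $r\ge 2$.

There are two ingredients in the proof. The first one is a Minkowski inequality for submodules of a free module of rank $r$ over a local ring of dimension $n$. The relevant lengths grow with degree $n+r-1$, but the inequality holds with the exponent $1/n$, and this is what produces the coefficients $b_i$. We prove it with Okounkov bodies \cite{Ok,LM}, in the local form that Kaveh and Khovanskii \cite{KK} and Cutkosky \cite{Cu} developed for ideals. The comparison of radial functions that concludes the argument is known in convex geometry (see \cite{MR}). The second ingredient is the inequality $m_1\ge rm(m^{1/r}-1)$ for curves. It is similar in shape to the inequality of de Fernex, Ein and Musta\c{t}\u{a} \cite{dFEM}, and we obtain it by estimating an interpolation determinant in two ways, as is usual in diophantine geometry (see \cite{BP}).

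In Section 2, we recall the facts on polar multiplicities and on the Jacobian module that we need. The Minkowski inequality is proved in Section 3 and the inequality for curves in Section 4. In Section 5, we establish the inequalities between polar multiplicities and we show that they are optimal. Section 6 deals with the Milnor numbers and with applications to the Euler obstruction and to curvature integrals.

\section{Polar multiplicities and the Jacobian module}

Throughout the paper, $N=n+r$ and $X$ is defined by $f=(f_1,\ldots,f_r):(\CC^N,0)\to(\CC^r,0)$, where each $f_j$ has order at least $2$. Hence $m\ge 2^r$. We denote by $R$ the local ring of $X$ at $0$, by $\mm$ its maximal ideal and by $\ell$ the length. For $i\ge 1$, the section $X_i\subset\CC^{i+r}$ is again an ICIS of codimension $r$ and multiplicity $m$, with polar multiplicities $m_0,\ldots,m_i$. It is reduced, and it is normal if $i\ge 2$.

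Let $S=R[y_1,\ldots,y_r]=\bigoplus_b S_b$, so that $S_1=R^r$. If $M\subset R^r$ is a submodule of finite colength, we denote by $M^b\subset S_b$ the submodule generated by the products of $b$ elements of $M$.\begin{definition}[\cite{BR}]
The Buchsbaum-Rim multiplicity of $M$ is:
$$e(M)=\lim_{b\to\infty}\frac{(N-1)!}{b^{N-1}}\,\ell(S_b/M^b).$$
\end{definition}

For instance, for every positive integer $q$, the definition gives:
\begin{equation}\label{power}
e(\mm^qR^r)=b_n\,m\,q^n.
\end{equation}
We will use the following form of Rees' theorem (see \cite{KT} or \cite[Chapter 16]{SH}, and \cite{Ga1} for the formulation with arcs).

\begin{theorem}\label{Rees}
Let $M\subset M'\subset R^r$ be submodules of finite colength. Then $e(M)=e(M')$ if and only if, for every non-constant analytic arc $\gamma:(\CC,0)\to(X,0)$, the pull-backs of $M$ and $M'$ generate the same submodule of $\CC\{t\}^r$.
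\end{theorem}

The Jacobian module $JM\subset R^r$ is generated by the $N$ columns of the Jacobian matrix of $f$. It has finite colength because the singularity is isolated. The next statement gathers known consequences of the L\^e-Greuel formula.

\begin{theorem}[\cite{Le,Gr,LT1,Ga2}]\label{LeGreuel}
The following properties hold.
\begin{enumerate}
\item For a generic linear form $l$, the ideal of $R$ generated by the maximal minors of the Jacobian matrix of $(f,l)$ has colength $m_n$.
\item We have $e(JM)=m_n$.
\item For $0\le i<n$, the general polar variety of codimension $i$ of $X$ has multiplicity $m_i$ at the origin.
\end{enumerate}
\end{theorem}

It is convenient to collect the numbers $e_i$ in the polynomial:
$$P(s)=\sum_{i=0}^n\binom{n}{i}e_i\,s^{n-i}.$$
The following proposition is a version of the expansion formula for mixed multiplicities (compare \cite{Ga2}).

\begin{proposition}\label{Hilbert}
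For all positive integers $a$ and $b$, we have:
$$\lim_{k\to\infty}\frac{\ell\big(S_{bk}/\mm^{ak}JM^{bk}\big)}{k^{N-1}}=\frac{b^{N-1}}{n!\,(r-1)!}\,P\Big(\frac ab\Big).$$
\end{proposition}
{\it Proof.} Let us write $M=JM$. The graded algebra $\bigoplus_bM^b$ defines the conormal space $C(X)\subset X\times\check{\mathbb{P}}^{N-1}$, which has dimension $N-1$. Therefore the bigraded algebra $\bigoplus_{a,b}\mm^aM^b/\mm^{a+1}M^b$ defines the exceptional divisor $D\subset\mathbb{P}^{N-1}\times\check{\mathbb{P}}^{N-1}$ of the blow-up of $\mm$ in $C(X)$. For $a$ and $b$ large, the dimension of $\mm^aM^b/\mm^{a+1}M^b$ is a polynomial with leading form:
$$\sum_{j+l=N-2}(h^j\,\check h^{\,l}\cdot D)\,\frac{a^j\,b^l}{j!\,l!},$$
where $h$ and $\check h$ are the two hyperplane classes. The terms with $j\ge n$ vanish, since the first projection of $D$ lies in the projectivized tangent cone of $X$. The other bidegrees of $D$ are the multiplicities of the polar varieties (see \cite{Te3,LT2}). By Theorem \ref{LeGreuel}, this means that:
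$$(h^{n-1-i}\,\check h^{\,i+r-1}\cdot D)=m_i,\qquad 0\le i<n.$$
For fixed $a$, the dimension of $\mm^aM^b/\mm^{a+1}M^b$ is $O(b^{N-2})$. Now we write:
$$\ell(S_{bk}/\mm^{ak}M^{bk})=\ell(S_{bk}/M^{bk})+\sum_{c<ak}\ell(\mm^cM^{bk}/\mm^{c+1}M^{bk}).$$
Since $e(M)=m_n$, the limit in the statement is equal to:
$$\sum_{i=0}^n m_i\,\frac{a^{n-i}\,b^{i+r-1}}{(n-i)!\,(i+r-1)!}.$$
We conclude with the equality $m_i/(i+r-1)!=e_i/(i!\,(r-1)!)$. $\hfill\Box$

Let us describe the singularities that will turn out to be extremal.

\begin{definition}
We say that $X$ is an ordinary point of degree $p$ if it can be defined by $r$ equations of order $p$ whose initial forms define a smooth complete intersection of codimension $r$ in $\mathbb{P}^{N-1}$.
\end{definition}

\begin{lemma}\label{Ordinary}
Let $p\ge2$ be an integer. Then $X$ is an ordinary point of degree $p$ if and only if all the $f_j$'s have order at least $p$, $m=p^r$ and $m_n=b_np^r(p-1)^n$. In this case, $m_i=b_ip^r(p-1)^i$ for all $i\in\{0,\ldots,n\}$.
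\end{lemma}
{\it Proof.} Let us assume that all the $f_j$'s have order at least $p$ and let $\bar f$ be the homogeneous part of degree $p$ of $f$. By the local B\'ezout inequality \cite[Corollary 12.4]{Fu}, applied in a generic $r$-plane, $m=p^r$ if and only if $\{\bar f=0\}$ has codimension $r$. When this happens, $\{\bar f=0\}$ is the tangent cone of $X$.

Let us assume that $m=p^r$. We have $JM\subset\mm^{p-1}R^r$. Along an arc $\gamma(t)=\theta t^k+\cdots$ of $X$ with $\theta\ne0$, the Jacobian matrix is $t^{k(p-1)}(D\bar f(\theta)+O(t))$. Thus the two modules have the same pull-back if and only if $D\bar f(\theta)$ has rank $r$. Every line of the tangent cone is tangent to such an arc. By Theorem \ref{Rees}, Theorem \ref{LeGreuel} and (\ref{power}), we see that $m_n=b_np^r(p-1)^n$ if and only if $X$ is an ordinary point. The last assertion follows, because the generic sections of positive dimension of an ordinary point are ordinary points by Bertini's theorem. $\hfill\Box$

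\section{A Minkowski inequality for modules}

In this section we assume that $n\ge2$, so that $R$ is a normal analytic local domain. We first recall two tools from the theory of Okounkov bodies.

Let us choose a projective resolution of $X$, a point over $0$ and local parameters at this point which belong to the field of fractions of $R$. For $g\in R\setminus\{0\}$, let $v(g)\in\mathbb{N}^n$ be the exponent of the smallest monomial of $g$ for the graded lexicographic order. For $u\in\mathbb{R}_{\ge0}^n$, we write $|u|=u_1+\cdots+u_n$. Then $v$ is a valuation with the following properties (see \cite{KK}):
\begin{enumerate}
\item its values generate the group $\ZZ^n$,
\item if $v(g)=v(g')$, then $g-\lambda g'$ is zero or has a larger value for some $\lambda\in\CC$,
\item there is a constant $c$ such that $|v(g)|\ge ck$ implies $g\in\mm^k$.
\end{enumerate}
The last property is Izumi's theorem \cite{Iz}. We denote by $v(I)$ the set of values of the non-zero elements of an ideal $I$. By (2) and (3), when $I$ has finite colength we have:
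\begin{equation}\label{count}
\ell(R/I)=\#\big(v(R)\setminus v(I)\big).
\end{equation}

The second tool is the following theorem (see \cite{Ok} and \cite[Proposition 2.1]{LM}).

\begin{theorem}\label{Okounkov}
Let $\Gamma\subset\mathbb{N}\times\mathbb{N}^d$ be a semigroup that generates the group $\ZZ^{1+d}$ and let $\Gamma_k=\{u\ \vert\ (k,u)\in\Gamma\}$. Assume that $\Gamma_0=\{0\}$ and that $\bigcup_{k\ge1}\frac1k\Gamma_k$ is bounded. Then the closure of this union is a convex body, whose volume is $\lim_{k\to\infty}\#\Gamma_k/k^d$.
\end{theorem}

\begin{theorem}\label{Minkowski}
Let $M\subset R^r$ be a submodule of finite colength. For all positive integers $a$ and $b$, the limit:
$$L(a,b)=\lim_{k\to\infty}\frac{\ell(S_{bk}/\mm^{ak}M^{bk})}{k^{N-1}}$$
exists. Furthermore, for all positive integers $a$, $a'$ and $b$, we have:
$$\left(\frac{L(a+a',2b)}{2^{N-1}}\right)^{1/n}\le\frac{L(a,b)^{1/n}+L(a',b)^{1/n}}{2}.$$
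\end{theorem}
{\it Proof.} We extend $v$ to the homogeneous elements of $S$. If $G=\sum g_\alpha y^\alpha$ is a non-zero element of $S_b$ and if $\alpha$ is the smallest exponent, for the lexicographic order, such that $g_\alpha\ne0$, we put:
$$w(G)=\big((\alpha_2,\ldots,\alpha_r),v(g_\alpha)\big)\in\mathbb{N}^{r-1}\times\mathbb{N}^n.$$
Since $R$ is a domain, $w(GG')=w(G)+w(G')$. The colength of a submodule $W\subset S_b$ is the sum of the colengths of its ideals of leading coefficients. Hence, when it is finite, (\ref{count}) shows that it is equal to $\#(w(S_b)\setminus w(W))$.

Let $\Delta=\{\tau\in\mathbb{R}_{\ge0}^{r-1}\ \vert\ \sum\tau_j\le1\}$, which is a point of measure $1$ if $r=1$, and let $\mathcal{C}\subset\mathbb{R}^n$ be the closed convex cone generated by $v(R)$. The closure of $\bigcup_k\frac1kw(S_{bk})$ is $b\Delta\times\mathcal{C}$. Let $W_k=\mm^{ak}M^{bk}$ and let $K(a,b)$ be the closure of $\bigcup_k\frac1kw(W_k)$. It is convex because $W_kW_l=W_{k+l}$.

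There is an integer $c_1$ such that $\mm^{c_1k}S_{bk}\subset W_k$ for all $k$. By property (3), if $T\ge cc_1$ then every point $(\tau,u)$ of $w(S_{bk})$ with $|u|\ge Tk$ belongs to $w(W_k)$. In particular, $K(a,b)$ contains all the points $(\tau,u)$ of $b\Delta\times\mathcal{C}$ with $|u|>T$.

Let us truncate the sets $w(S_{bk})$ and $w(W_k)$ by the condition $|u|\le Tk$. We get two semigroups, and the difference of the cardinalities of their slices of degree $k$ is $\ell(S_{bk}/W_k)$. For $T$ large, they generate the group $\ZZ^{N}$. Indeed, let us fix a non-zero element $g_0$ of $\mm^{c_1}$. In degree one, both semigroups contain the values of the elements $g_0\,g\,y^\alpha$, where $y^\alpha$ is any monomial of degree $b$ and $g$ runs through a finite set which contains $1$ and whose values generate $\ZZ^n$. So we can apply Theorem \ref{Okounkov}. Outside the hyperplane $\{|u|=T\}$, the two convex bodies coincide with the truncations of $b\Delta\times\mathcal{C}$ and of $K(a,b)$. Therefore $L(a,b)$ exists and:
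$$L(a,b)={\rm vol}\big((b\Delta\times\mathcal{C})\setminus K(a,b)\big).$$

Now let $K_1=K(a,b)$, $K_2=K(a',b)$ and $K_3=\frac12K(a+a',2b)$. These are closed convex subsets of $b\Delta\times\mathcal{C}$, and their complements have volumes $L(a,b)$, $L(a',b)$ and $L(a+a',2b)/2^{N-1}$. Since $w$ is multiplicative, we have:
\begin{equation}\label{sum}
\tfrac12(K_1+K_2)\subset K_3.
\end{equation}
We use polar coordinates in the factor $\mathcal{C}$ only. Let $\Sigma$ be the intersection of $\mathcal{C}$ with the unit sphere. For $(\tau,\theta)\in b\Delta\times\Sigma$, the set of $\rho\ge0$ such that $(\tau,\rho\theta)\in K_j$ is an interval $[\rho_j(\tau,\theta),+\infty[$. The function $\rho_j$ is bounded and lower semi-continuous, and:
$${\rm vol}\big((b\Delta\times\mathcal{C})\setminus K_j\big)=\frac1n\int_{b\Delta\times\Sigma}\rho_j^n\,d\tau\,d\theta.$$
The inclusion (\ref{sum}) gives $\rho_3\le\frac12(\rho_1+\rho_2)$. The result follows from the triangle inequality in $L^n(b\Delta\times\Sigma)$. $\hfill\Box$

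\section{An inequality for complete intersection curves}

In this section we assume that $n=1$. We put $p=m^{1/r}$ and we denote by $\nu$ the smallest order of the $f_j$'s. The local B\'ezout inequality gives $\nu\le p$.

\begin{proposition}\label{Curve}
We have:
$$m_1\ge rm(p-1)+(p-\nu)^{r+1}.$$
\end{proposition}
{\it Proof.} Let $(t,x)=(t,x_1,\ldots,x_r)$ be generic linear coordinates, let $\mathcal{O}=\CC\{t,x\}$ and let $I=(f_1,\ldots,f_r)$. The ring $R=\mathcal{O}/I$ is reduced and free of rank $m$ over $\CC\{t\}$. We fix elements $g_1,\ldots,g_m$ of $\mathcal{O}$ that induce a basis. The system $f(t,x)=0$ has $m$ distinct solutions $x=z_1,\ldots,z_m$ with coordinates in the field $\mathbb{K}$ of convergent Puiseux series in $t$. Since $\{t=0\}$ contains no tangent line of $X$, these coordinates have order at least $1$. By the first part of Theorem \ref{LeGreuel}, we have:
$$m_1=\ell\big(R/(\det D_xf)\big)=\sum_{j=1}^m\ord\det D_xf(t,z_j).$$

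For $k\ge1$, the module $\mathcal{O}/I^k$ is free over $\CC\{t\}$, because $f_1,\ldots,f_r$ is a regular sequence. A basis is given by the elements $g_if^\alpha$, $|\alpha|<k$, and its rank is:
$$\lambda_k=m\binom{k+r-1}{r}=\frac{(pk)^r}{r!}+O(k^{r-1}).$$
Let $u=(u_1,\ldots,u_r)$ be new variables. Taylor expansion gives a map:
$$\mathcal{O}/I^k\longrightarrow\bigoplus_{j=1}^m\mathbb{K}[u]/(u)^k,\qquad g\longmapsto\big(g(t,z_j+tu)\big)_j.$$
The target has dimension $\lambda_k$ and we equip it with its monomial basis. Let $\omega_k$ be the order of the determinant of this map. It does not depend on the choice of a basis of $\mathcal{O}/I^k$ over $\CC\{t\}$. We are going to use two different bases.

Let us take first the basis $g_if^\alpha$. We have $f(t,z_j+tu)=A_ju+O(u^2)$, where $A_j=t\,D_xf(t,z_j)$. Hence the matrix is block triangular with respect to $|\alpha|$ and to the degree in $u$. Its diagonal block of degree $d$ is the product of $\bigoplus_j{\rm Sym}^dA_j$ and of $E\otimes{\rm Id}$, where $E=(g_i(t,z_j))$. The matrix $E$ is invertible since $R\otimes_{\CC\{t\}}\mathbb{K}\simeq\mathbb{K}^m$. The matrix ${\rm Sym}^dA_j$ has size $\binom{d+r-1}{r-1}$ and its determinant is $\det A_j$ raised to the power $\binom{d+r-1}{r}$. Since $\sum_j\ord\det A_j=m_1+rm$, summing over $d<k$ gives:
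\begin{equation}\label{exact}
\omega_k=(m_1+rm)\,\frac{k^{r+1}}{(r+1)!}+O(k^r).
\end{equation}

Our second basis consists of monomials. Let $\nn$ be the maximal ideal of $\CC\{x\}$, let $I_0\subset\CC\{x\}$ be the restriction of $I$ to $\{t=0\}$ and let $B=\CC\{x\}/I_0^k$. For each $d$, we choose monomials of degree $d$ that form a basis of $\nn^dB/\nn^{d+1}B$. By Nakayama's lemma, all these monomials $x^\beta$ form a basis of $\mathcal{O}/I^k$ over $\CC\{t\}$. The coefficients of $(z_j+tu)^\beta$ have order at least $|\beta|$, and so:
$$\omega_k\ge\sum_\beta|\beta|=\sum_{d\ge1}\big(\lambda_k-\ell(B/\nn^dB)\big).$$
All the terms of the last sum are non-negative. Since $t$ is generic, $I_0$ contains an element $g$ of order $\nu$. Thus, for $d\le pk$:
$$\ell(B/\nn^dB)\le\ell\big(\CC\{x\}/((g^k)+\nn^d)\big)=\frac{d^r-(d-\nu k)_+^r}{r!}+O(k^{r-1}),$$
where $s_+=\max(s,0)$. Keeping only the terms with $d\le pk$, we find:
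\begin{align*}
\omega_k&\ge\frac{k^{r+1}}{r!}\int_0^p\big(p^r-s^r+(s-\nu)_+^r\big)\,ds+O(k^r)\\
&=\big(rp^{r+1}+(p-\nu)^{r+1}\big)\frac{k^{r+1}}{(r+1)!}+O(k^r).
\end{align*}
It remains to compare with (\ref{exact}), to let $k$ tend to infinity and to use $p^{r+1}=mp$. $\hfill\Box$

\section{Inequalities between polar multiplicities}

We return to an ICIS of arbitrary dimension $n\ge1$.

\begin{theorem}\label{Polar}
We have:
$$m^{1/r}-1\le\frac{e_1}{e_0}\le\frac{e_2}{e_1}\le\cdots\le\frac{e_n}{e_{n-1}}.$$
All these inequalities are equalities if and only if $X$ is an ordinary point.
\end{theorem}
{\it Proof.} The $e_i$'s are positive, because every $X_i$ is singular. Since $e_0=m$ and $e_1=m_1/r$, the first inequality follows from Proposition \ref{Curve} applied to $X_1$.

Let us assume that $n\ge2$ and let us apply Theorem \ref{Minkowski} to $M=JM$. By Proposition \ref{Hilbert}, for all positive rational numbers $s=a/b$ and $s'=a'/b$, we obtain:
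$$P\Big(\frac{s+s'}{2}\Big)^{1/n}\le\frac{P(s)^{1/n}+P(s')^{1/n}}{2}.$$
By continuity, $P^{1/n}$ is convex on $[0,+\infty[$. Its second derivative at $0$ is therefore non-negative, that is to say:
$$P(0)P''(0)\ge\frac{n-1}{n}P'(0)^2.$$
But $P(0)=e_n$, $P'(0)=ne_{n-1}$ and $P''(0)=n(n-1)e_{n-2}$. Hence $e_ne_{n-2}\ge e_{n-1}^2$. The same argument applied to $X_2,\ldots,X_{n-1}$ gives the remaining inequalities.

By Lemma \ref{Ordinary}, they are all equalities for an ordinary point. Conversely, let us suppose that they are all equalities and let $p=m^{1/r}$. The equations of $X_1$ have the same orders as those of $X$, so Proposition \ref{Curve} shows that $p$ is the smallest order of the $f_j$'s. In particular $p$ is an integer. Since $m_n=b_np^r(p-1)^n$, Lemma \ref{Ordinary} shows that $X$ is an ordinary point. $\hfill\Box$

\begin{corollary}\label{Top}
We have:
$$\mu_n+\mu_{n-1}\ge\binom{n+r-1}{n}\,m\,\big(m^{1/r}-1\big)^n,$$
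with equality if and only if $X$ is an ordinary point.
\end{corollary}
$\hfill\Box$

We can also give a bound which does not involve the codimension.

\begin{corollary}\label{NoCodim}
Let $\rho=\log_2m$. We have:
$$\mu_n+\mu_{n-1}\ge m\,\frac{\rho(\rho+1)\cdots(\rho+n-1)}{n!},$$
with equality if and only if $X$ is an ordinary point of degree $2$.
\end{corollary}
{\it Proof.} Since $\rho\ge r$, we have $m^{1/r}-1=2^{\rho/r}-1\ge\rho/r$, with equality only if $\rho=r$. Moreover $(r+j)\rho/r\ge\rho+j$ for all $j\ge0$. We conclude by Corollary \ref{Top}. $\hfill\Box$

Theorem \ref{Polar} says that the coordinates of the vector:
$$\sigma(X)=\Big(m^{1/r}-1,\frac{e_1}{e_0},\ldots,\frac{e_n}{e_{n-1}}\Big)\in\mathbb{R}^{n+1}$$
are non-decreasing. The next result shows that, for fixed $n$ and $r$, this describes exactly the closure of the union of the rays through the vectors $\sigma(X)$.

\begin{theorem}\label{Realization}
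Let $0<c_0\le c_1\le\cdots\le c_n$ be real numbers. There is a sequence $X^{(k)}$ of ICIS of dimension $n$ and embedding codimension $r$ such that $\frac1k\sigma(X^{(k)})$ tends to $(c_0,\ldots,c_n)$.
\end{theorem}
{\it Proof.} Let $a_1=\cdots=a_r=\lfloor kc_0\rfloor+2$ and $a_{r+i}=\lfloor kc_i\rfloor+2+i$ for $1\le i\le n$. We choose an $r\times N$ matrix $(\lambda_{lj})$ whose maximal minors are all non-zero and we define the ICIS $X^{(k)}$ by:
$$\sum_{j=1}^N\lambda_{lj}\,x_j^{a_j}=0,\qquad l=1,\ldots,r.$$
Its generic section of dimension $i$ is obtained by replacing each $x_j$, $j>r+i$, with a linear form in $x_1,\ldots,x_{r+i}$. For $j\le r+i$, let us give the weight $1/a_j$ to $x_j$. Then all the terms produced by this substitution have weight greater than $1$. By \cite{GrH}, $\mu_i$ is equal to the Milnor number of the weighted homogeneous ICIS defined in $\CC^{r+i}$ by the first $r+i$ terms of the equations. In particular $m=a_1^r$.

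The Milnor fibre of this ICIS has the homotopy type of a generic global fibre. By the map $(x_j)\mapsto(x_j^{a_j})$, this fibre is a branched covering of degree $a_1\cdots a_{r+i}$ of an affine space of dimension $i$. The branch locus is a union of $r+i$ hyperplanes in general position, whose complement has Euler characteristic:
$$\sum_{j=0}^i(-1)^j\binom{r+i}{j}=(-1)^ib_i.$$
Over the other strata of the arrangement, the covering has degree $O(k^{r+i-1})$. Hence $\mu_i=b_i\,a_1\cdots a_{r+i}+O(k^{r+i-1})$, and so:
$$e_i=c_0^r\,c_1\cdots c_i\,k^{r+i}+O(k^{r+i-1}).$$
The result follows. $\hfill\Box$

\section{Inequalities between Milnor numbers and applications to curvatures}

For a real number $p\ge1$, let $G_i(p)=b_i\,p^r(p-1)^i$. The function of the introduction can be written:
$$\Phi_i(p)=(i+r)\,b_i\int_1^px^{r-1}(x-1)^i\,dx.$$
It is an increasing bijection from $[1,+\infty[$ to $[0,+\infty[$. If we put $\Phi_{-1}=1$, then:
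\begin{equation}\label{model}
\Phi_i+\Phi_{i-1}=G_i\qquad\hbox{for all } i\ge0.
\end{equation}
This is clear for $i=0$. For $i\ge1$, both sides vanish at $1$ and they have the same derivative, because $ib_i=(i+r-1)b_{i-1}$. By Lemma \ref{Ordinary}, an ordinary point of degree $p$ satisfies $\mu_i=\Phi_i(p)$ for all $i$.

\begin{theorem}\label{Milnor}
Let $p_i\ge1$ be defined by $\mu_i=\Phi_i(p_i)$. Then we have:
$$m^{1/r}=p_0\le p_1\le\cdots\le p_n.$$
For $i\in\{1,\ldots,n\}$, the equality $p_{i-1}=p_i$ holds if and only if $X_i$ is an ordinary point.
\end{theorem}

The Milnor numbers are alternating sums of polar multiplicities, so we need a positivity lemma for such sums.

\begin{lemma}\label{Alternating}
Let $r\ge2$, $k\ge0$ and let $p\ge2$ be a real number, with $(r,p)\ne(2,2)$. Let $\delta_{-1},\delta_0,\ldots,\delta_{k+1}$ be a concave sequence which is not identically zero and such that $\delta_{-1}=0$ and $\delta_{k+1}\ge0$. Then:
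$$\sum_{i=0}^k(-1)^{k-i}G_i(p)\,\delta_i>0.$$
\end{lemma}
{\it Proof.} Let $q=p-1\ge1$ and $\Lambda(\delta)=\sum_{i=0}^k(-1)^{k-i}b_iq^i\delta_i$. We must show that $\Lambda(\delta)>0$. For $0\le j\le k$, let $T^j$ be the sequence:
$$T^j_i=(j+1)(k+1-i)-(k+2)(j-i)_+.$$
It vanishes for $i=-1$ and $i=k+1$, and its second difference is negative at $j$ and zero elsewhere. Therefore $\delta$ is a linear combination with non-negative coefficients of $T^0,\ldots,T^k$ and of the sequence $i\mapsto i+1$. On the latter, $\Lambda$ is positive because $(i+1)b_iq^i$ is strictly increasing with $i$.

Let us define numbers $A_l$ by $A_{-1}=0$ and:
$$\sum_{l\ge0}A_lt^l=\frac{1}{(1-qt)^r(1+t)^2}.$$
Then $A_l=\sum_{i=0}^l(-1)^{l-i}(l+1-i)b_iq^i$, and so:
$$\Lambda(T^j)=(j+1)A_k+(-1)^{k-j}(k+2)A_{j-1}.$$
We write the generating series as $B(t)/(1-t^2)^2$, where:
$$B(t)=\sum_{s\ge 0}B_st^s=\Big(\frac{1-t}{1-qt}\Big)^2\frac{1}{(1-qt)^{r-2}}.$$
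Since $q>1$ or $r>2$, all the $B_s$'s are positive. For $l\ge0$, we get:
$$\frac{A_l}{l+2}=\frac12\sum_{\substack{0\le s\le l\\ s\equiv l\ ({\rm mod}\ 2)}}B_s\Big(1-\frac{s}{l+2}\Big).$$
Thus $A_l/(l+2)$ is positive and increases strictly when $l$ is replaced by $l+2$. If $j=0$ or if $k-j$ is even, the positivity of the $A_l$'s gives $\Lambda(T^j)>0$. Otherwise, $j-1$ has the same parity as $k$ and $0\le j-1<k$. Hence $A_{j-1}/(j+1)<A_k/(k+2)$, and again $\Lambda(T^j)>0$. $\hfill\Box$

\medskip
{\it Proof of Theorem \ref{Milnor}.} Since $\Phi_0(p)=p^r-1$, we have $p_0=m^{1/r}\ge2$. We have seen that $p_0=\cdots=p_i$ when $X_i$ is an ordinary point. By induction, it is enough to prove the following assertion: if $p_0\le\cdots\le p_k$ and $p_{k+1}\le p_k$, then $X_{k+1}$ is an ordinary point. Let $p=p_k$. By the case of equality in Theorem \ref{Polar}, it suffices to show that:
\begin{equation}\label{goal}
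m_i=G_i(p)\qquad\hbox{for } 0\le i\le k+1.
\end{equation}

Let us consider first the case $r=1$. The ratios $\mu_j/\mu_{j-1}$ are non-decreasing by Teissier's theorem \cite{Te2}, and $p_i-1$ is the geometric mean of those with $0\le j\le i$. So $p_{k+1}\le p_k$ forces the ratios with $j\le k+1$ to be equal to $p-1$. This gives (\ref{goal}).

Now let us assume that $r\ge2$. We put $x_{-1}=1$ and $x_i=m_i/G_i(p)$ for $0\le i\le k+1$. We claim that this sequence is log-convex. For $1\le i\le k$, the inequality $x_i^2\le x_{i-1}x_{i+1}$ is given by Theorem \ref{Polar}. For $i=0$, we use the first inequality of the same theorem and the fact that $s\mapsto(s-1)/s^r$ is decreasing on $[2,+\infty[$. Since $p_0\le p$, we get:
$$\frac{x_1}{x_0}\ge\frac{p_0-1}{p-1}\ge\frac{p_0^r}{p^r}=x_0.$$
This proves the claim. A log-convex sequence is convex, so the sequence $\delta_i=1-x_i$ is concave, and $\delta_{-1}=0$.

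We have $\mu_k=\Phi_k(p)$ and $\mu_{k+1}\le\Phi_{k+1}(p)$. By (\ref{model}), it follows that $m_{k+1}\le G_{k+1}(p)$, i.e. that $\delta_{k+1}\ge0$. Using (\ref{model}) again, we also have:
$$\sum_{i=0}^k(-1)^{k-i}G_i(p)\,\delta_i=\sum_{i=0}^k(-1)^{k-i}\big(G_i(p)-m_i\big)=\Phi_k(p)-\mu_k=0.$$
If $(r,p)\ne(2,2)$, Lemma \ref{Alternating} shows that all the $\delta_i$'s vanish. If $p=2$ then $p_0=p$, so $\delta_0=\delta_{-1}=0$. Since $\delta$ is concave and $\delta_{k+1}\ge0$, all the $\delta_i$'s vanish in this case too. We have proved (\ref{goal}). $\hfill\Box$

\begin{corollary}\label{Bound}
For every $i\in\{0,\ldots,n-1\}$, we have $\mu(X)\ge\Phi_n(\Phi_i^{-1}(\mu_i))$. In particular:
$$\mu(X)\ge\frac{(n+r)!}{n!\,(r-1)!}\int_1^{m^{1/r}}x^{r-1}(x-1)^n\,dx.$$
Each of these inequalities is an equality if and only if $X$ is an ordinary point.
\end{corollary}
$\hfill\Box$

For example, when $r=2$ we find $\mu\ge 2m^{3/2}-3m+1$ for curves and $\mu\ge 3m^2-8m^{3/2}+6m-1$ for surfaces.

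By the formula of L\^e and Teissier \cite{LT1}, the local Euler obstruction of $X$ at the origin is:
$${\rm Eu}_X(0)=\sum_{i=0}^{n-1}(-1)^im_i=1+(-1)^{n-1}\mu_{n-1}.$$
So Theorem \ref{Milnor} gives bounds on both sides for this invariant.

\begin{corollary}\label{Euler}
We have:
$$\Phi_{n-1}\big(m^{1/r}\big)\le(-1)^{n-1}\big({\rm Eu}_X(0)-1\big)\le\Phi_{n-1}\big(\Phi_n^{-1}(\mu(X))\big).$$
The upper bound is attained if and only if $X$ is an ordinary point. For $n\ge2$, the lower bound is attained if and only if $X_{n-1}$ is an ordinary point.
\end{corollary}
$\hfill\Box$

We end with the curvature of the Milnor fibre. After a generic linear change of the equations, the germ $X'=\{f_1=\cdots=f_{r-1}=0\}$ has at most an isolated singularity. Let $F_t=X'\cap f_r^{-1}(t)$ and let $c_n(F_t)$ be its top Chern form for the metric induced by $\CC^N$. The total curvature that concentrates at the origin is:
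$$K(X)=\lim_{\varepsilon\to0}\lim_{t\to0}\int_{F_t\cap B_\varepsilon}(-1)^nc_n(F_t),$$
where $B_\varepsilon$ is the ball of radius $\varepsilon$ centered at $0$.

\begin{corollary}\label{Curvature}
With $\rho=\log_2m$, we have:
$$K(X)\ge\binom{n+r-1}{n}\,m\,\big(m^{1/r}-1\big)^n\ge m\,\frac{\rho(\rho+1)\cdots(\rho+n-1)}{n!}.$$
The first inequality is an equality if and only if $X$ is an ordinary point.
\end{corollary}
{\it Proof.} By the formula of Langevin \cite{La} for $r=1$ and of Loeser \cite{Lo} in general, $K(X)$ is the intersection multiplicity at the origin of $\{f_r=0\}$ with the general relative polar curve of $f_r:X'\to\CC$. By the first part of Theorem \ref{LeGreuel}, this number is $\mu_n+\mu_{n-1}$. We apply Corollary \ref{Top} and the proof of Corollary \ref{NoCodim}. $\hfill\Box$

\end{document}
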